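\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Reidemeister torsion, Dirac spectra, and Zograf infinite product]
{Reidemeister torsion, shifted Dirac spectra, and Zograf infinite product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2010 Mathematics Subject Classification 57Q10, 58J28, 58J52.}

\begin{abstract}
We give a short proof of Park's formula for the complex Reidemeister torsion of a closed hyperbolic 3-manifold in terms of the complex volume and the Zograf infinite product. It uses no trace formula for non-unitary twists and no Ruelle or Selberg zeta function. We also evaluate the contribution of the zero modes.
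\end{abstract}

\maketitle

\section{Introduction}

This paper returns to a formula proved by Park \cite{P16}, with the aim of deriving it directly from the spectrum of the Laplacian. The formula has its origin in dimension two. There Zograf \cite{Z} and McIntyre--Takhtajan \cite{MT} factorized the determinant of a Laplacian on a Riemann surface into the exponential of the Liouville action and an infinite product over a Schottky group. Park found the counterpart for a closed oriented hyperbolic $3$-manifold $\M=\Gamma\backslash\HH^3$, where $\Gamma\subset\mathrm{PSL}(2,\C)$.

For $\gamma\in\Gamma\setminus\{e\}$ let $\ell_\gamma+i\theta_\gamma$ be the complex length, and put $q_\gamma=e^{-(\ell_\gamma+i\theta_\gamma)}$. The Zograf infinite product and the complex volume are
\[
F_n=\prod_{[\gamma]\ \mathrm{primitive}}\ \prod_{k=n}^\infty(1-q_\gamma^k)\quad(n\ge3),\qquad
\mathbb V(\M)=\Vol(\M)+2\pi^2i\,\CS(\M)\mod i\pi^2\Z .
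\]
Let $\rho_{2(n-1)}$ be the representation of $\Gamma$ on $S^{2(n-1)}\C^2$. We write $\T(\M,\rho_{2(n-1)})\in\C^*/\{\pm1\}$ for its Reidemeister torsion, and $\T_0(\M,\rho_{2(n-1)})$ for the torsion of the complex of generalized zero modes of the flat Laplacian (see \S\ref{ss:torsion}). With the Dirac operators $D(\sigma_{2m})$ of \S\ref{ss:eta}, put
\[
\theta_{2(n-1)}=\eta(D(\sigma_{2n}))-\eta(D(\sigma_{2(n-1)}))-(6n^2-6n+1)\,\eta(D(\sigma_2)).
\]

\begin{theorem}\label{t:main}
Let $\M$ be a closed oriented hyperbolic $3$-manifold with first Betti number $b_1$, and let $n\ge3$. Then
\begin{equation}\label{e:main}
\T(\M,\rho_{2(n-1)})^{-12}=\exp(6\pi i\theta_{2(n-1)})\exp\Big(\frac2\pi(6n^2-6n+1)\mathbb V(\M)\Big)F_n^{12}.
\end{equation}
The complex of zero modes vanishes if $b_1=0$. In general, in bases compatible with the Hodge star,
\begin{equation}\label{e:main0}
\T_0(\M,\rho_{2(n-1)})^2=(-4)^{b_1}.
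\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{P16} is \eqref{e:main} with $(\T_0/\T)^{12}$ on the left. If $b_1=0$ the two statements are identical. If $b_1>0$, then $\T_0$ depends on a choice of bases, which \cite{P16} leaves open. By \eqref{e:main}, the equality printed there holds exactly for the bases with $\T_0^{12}=1$, for instance for bases adapted to the differential. For bases compatible with the Hodge star, its right side must be multiplied by $2^{12b_1}$. The reason is that each zero mode in degree $0$ contributes a factor $\lim_{s\to0}(s^2-2s)(s^2+2s)/s^2=-4$, which is omitted in \cite[\S5]{P16}. This factor is present in \cite[\S1]{Mu20}, where it is credited to a later version of Park's paper. Thus Theorem \ref{t:main} determines both torsions in Park's formula separately. It also shows that $\T_0$ can be replaced by $1$ in that formula, a question raised in \cite[Remark 3.2]{P17}.
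\end{remark}

The earlier proofs go through the value at $0$ of the twisted Ruelle zeta function. Park expresses this value by determinants, using M\"uller's trace formula for non-unitary twists \cite{Mu11}. This step has been generalized by M\"uller \cite{Mu20} and Spilioti \cite{Sp}. The point $0$ lies outside the region of convergence. To reach $F_n$, one factors the Ruelle function into Selberg zeta functions, continues these meromorphically, and applies the functional equation of Bunke--Olbrich \cite{BO}. The shorter argument in \cite[\S3]{P17} follows a similar route and gives only the absolute value.

We bypass all of these steps. On each irreducible constituent of $L^2(\Gamma\backslash G)$, $G=\mathrm{PSL}(2,\C)$, the flat Laplacian is a triangular matrix of size at most $3$, whose diagonal is read off in the upper half space. In the torsion almost all eigenvalues cancel, and what remains is
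\begin{equation}\label{e:idea}
\T(\M,\rho_{2(n-1)})^2=\pm\prod_{\lambda\in S_{n-1}}(\lambda+in)^2\Big/\prod_{\lambda\in S_n}(\lambda+i(n-1))^2 .
\end{equation}
Here $S_m\subset\R$ is the part of the spectrum of $D(\sigma_{2m})$ responsible for its asymmetry, and the products are zeta regularized. They are evaluated by the classical trace formula, and only absolutely convergent sums over geodesics occur. Besides this trace formula and standard elliptic and representation theory, we quote three results, all of which \cite{P16} quotes too. They are the acyclicity of $\rho_{2(n-1)}$, the Cappell--Miller theorem, and the congruence between the eta and Chern--Simons invariants.

Several ideas are borrowed. Cancellation of principal series in analytic torsion goes back to Fried \cite{Fr}. For symmetric powers and the selfadjoint Laplacian it is due to Wotzke \cite{Wo}; see also \cite{Mu12}. Lemma \ref{l:dirac} is a special case of computations in \cite{Mil,MS}. Proposition \ref{p:product} is a form of the known determinant formula for Selberg zeta functions \cite{BO}. We prove it with a one-sided test function, in the manner of Deninger \cite{De}, and a change of spectral cut, as in \cite{BK}.

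The paper is arranged as follows. Section 2 contains the background and the two matrix computations. Section 3 evaluates the products in \eqref{e:idea}, and Section 4 proves \eqref{e:idea} and \eqref{e:main0}. Section 5 puts these together.

\section{Basic Materials}

\subsection{Hyperbolic 3-space and principal series}
Let $G=\mathrm{PSL}(2,\C)$ and $K=\mathrm{PSU}(2)$. We realize $G/K$ as $\HH^3=\{(z,y):z=x_1+ix_2\in\C,\ y>0\}$, with base point $o=(0,1)$ and orientation $dx_1\wedge dx_2\wedge dy$. The upper triangular subgroup $B$ consists of the maps
\[
h:(z,y)\mapsto(e^wz+c,\,e^\ell y),\qquad w=\ell+i\theta,\quad c\in\C.
\]
We write $a_w$ for the map with $c=0$, and $N$ for the subgroup with $w=0$. Then $G=BK$ and $B\cap K=\{a_{i\theta}\}$.

For $\kappa\in\Z$ and $\lambda\in\C$, let $\pi_{\kappa,\lambda}$ be the representation by right translation on the functions $f$ on $G$ with
\[
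f(hg)=\chi(h)f(g)\quad(h\in B),\qquad \chi(h)=e^{(1+i\lambda)\ell+i\kappa\theta}.
\]
Every nontrivial irreducible unitary representation of $G$ is infinitesimally equivalent to exactly one $\pi_{\kappa,\lambda}$ with
\begin{equation}\label{e:dual}
\kappa\ge1,\ \lambda\in\R,\qquad\text{or}\qquad\kappa=0,\ \lambda\in[0,\infty)\cup i(0,1);
\end{equation}
see \cite[Chapter XVI]{Kn}. Fix a decomposition of $L^2(\Gamma\backslash G)$ into irreducible subspaces, which we call the \emph{constituents}. For $\kappa\ge1$, let $S_\kappa\subset\R$ be the multiset of those $\lambda$ for which $\pi_{\kappa,\lambda}$ is a constituent.

\subsection{Locally homogeneous bundles}\label{ss:bundle}
A finite dimensional $K$-module $U$ defines a bundle over $\M$. Its sections are the functions $f:\Gamma\backslash G\to U$ with $f(gk)=k^{-1}f(g)$. The $L^2$-sections form the Hilbert sum, over the constituents $\pi$, of the finite dimensional spaces $\pi[U]=(\pi\otimes U)^K$.

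An invariant differential operator is a combination of right derivatives $R(X)$ and constant matrices. It therefore commutes with the projections onto the spaces $\pi[U]$, and its action on $\pi[U]$ can be computed in any model of $\pi$. If it is elliptic, its eigenvalues, with algebraic multiplicities, are those of these finite matrices. We use the model above. Since $G=BK$, evaluation at $e$ gives
\begin{equation}\label{e:frob}
\pi_{\kappa,\lambda}[U]\cong\{u\in U:\ a_{i\theta}u=e^{-i\kappa\theta}u\ \text{ for all }\theta\}.
\end{equation}

Let $X_1,X_2,X_3$ be one half of the Pauli matrices, so that $[X_1,X_2]=iX_3$ and $a_w=\exp(wX_3)$. They form an orthonormal basis of $\mathfrak p=T_o\HH^3$. The elements $iX_j$ span the Lie algebra of $K$, and we let $iJ_j$ denote their action on $U$. The Lie algebra of $N$ is spanned by $X_1+iX_2$ and $iX_1-X_2$, and these derivatives of $f\in\pi_{\kappa,\lambda}[U]$ vanish at $e$. Since $R(iX_j)f=-iJ_jf$, we get
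\begin{equation}\label{e:deriv}
R(X_1)f=iJ_2f,\qquad R(X_2)f=-iJ_1f,\qquad R(X_3)f=(1+i\lambda)f\qquad\text{at }e.
\end{equation}

\subsection{Dirac operators and eta invariants}\label{ss:eta}
For $m\ge1$ take $U=\C^2\otimes S^{2m-1}\C^2$, so that $J_j=X_j\otimes1+1\otimes L_j$, where $L_j$ is the action of $X_j$ on the second factor. With $X_j$ acting on spinors by the Clifford multiplication $2iX_j$, the twisted Dirac operator is
\[
D(\sigma_{2m})=\sum_{j=1}^3(2iX_j\otimes1)\,R(X_j).
\]
It is elliptic and selfadjoint. We abbreviate its eta invariant by $\eta_m=\eta(D(\sigma_{2m}))$.

\begin{lemma}\label{l:dirac}
The spectrum of $D(\sigma_{2m})$ is the union of $S_m$ and a multiset symmetric about $0$. In particular $\#(S_m\cap[-R,R])=O(R^3)$, and $\eta_m$ is the value at $s=0$ of the continuation of $\sum_{0\neq\lambda\in S_m}\operatorname{sgn}(\lambda)|\lambda|^{-s}$.
\end{lemma}

\begin{proof}
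The operator vanishes on the trivial constituent. By \eqref{e:deriv} and $i[X_1,X_2]=-X_3$, it acts on the space \eqref{e:frob} by
\[
-2\lambda\,X_3\otimes1-2(X_1\otimes L_2-X_2\otimes L_1).
\]
The second term interchanges the two eigenspaces of $X_3\otimes1$. For $0\le\kappa<m$ the space \eqref{e:frob} is spanned by two vectors, on which $X_3\otimes1=\pm\frac12$. The matrix then has trace zero, so its two eigenvalues are opposite. For $\kappa=m$ the space is a line on which $X_3\otimes1=-\frac12$, and the eigenvalue is $\lambda$. For $\kappa>m$ the space is zero. The counting bound follows from Weyl's law.
\end{proof}

\subsection{Flat Hodge Laplacian}
Fix $n\ge3$. Let $\rho=\rho_{2(n-1)}$, regarded as a representation of $G$ on $V=S^{2(n-1)}\C^2$, and let $E$ be the associated flat bundle. An $E$-valued form is a $V$-valued form $\omega$ on $\HH^3$ with $\gamma^*\omega=\rho(\gamma)\omega$ for $\gamma\in\Gamma$. The operators $d$, $\star$, $d^*=(-1)^p\star d\,\star$ and the \emph{flat Laplacian} $\Delta_p=dd^*+d^*d$ act on such $p$-forms componentwise.

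The map $\omega\mapsto f$, $f(g)=\rho(g)^{-1}(g^*\omega)_o$, places us in the setting of \S\ref{ss:bundle} with $U=\Lambda^p\mathfrak p^*\otimes V$, and all four operators are invariant. Put $C^p(\pi)=\pi[\Lambda^p\mathfrak p^*\otimes V]$. This space is zero for the trivial representation, because $V$ is an irreducible $K$-module of dimension greater than $3$.

\begin{lemma}\label{l:spec}
Let $\kappa\ge0$ and $\beta=i\lambda-\kappa$. The eigenvalues on $C^0(\pi_{\kappa,\lambda})$ and $C^1(\pi_{\kappa,\lambda})$, with algebraic multiplicities, are
\[
\begin{array}{l|c|l}
&\Delta_0&\Delta_1\\ \hline
\kappa\le n-2&1-\beta^2&1-\beta^2,\ \ -(\beta+1)^2,\ \ -(\beta-1)^2\\
\kappa=n-1&1-\beta^2&1-\beta^2,\ \ -(\beta+1)^2\\
\kappa=n&\text{none}&-(\beta+1)^2
\end{array}
\]
For $\kappa>n$ both spaces are zero.
\end{lemma}

\begin{proof}
The space $C^p(\pi_{\kappa,\lambda})$ consists of the $V$-valued $p$-forms on $\HH^3$ with $h^*\omega=\chi(h)\rho(h)\omega$ for all $h\in B$. The space $V$ has a $B$-stable flag, and $h$ acts on the successive quotients by $e^{lw}$, $l=-(n-1),\dots,n-1$. Since $\Delta_p$ acts componentwise, it preserves the induced filtration of $C^p(\pi_{\kappa,\lambda})$. By \eqref{e:frob}, the graded pieces are the spaces of \emph{scalar} forms with
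\[
h^*\omega=e^{(1+i\lambda+l)\ell+i(\kappa+l)\theta}\,\omega\qquad(h\in B).
\]
Such a form is translation invariant and homogeneous. For $p=0,1$ the only solutions are the multiples of
\[
y^{1+\beta},\ \ y^{\beta}dy\quad(l=-\kappa),\qquad y^{\beta+1}dz\quad(l=1-\kappa),\qquad y^{\beta-1}d\bar z\quad(l=-1-\kappa).
\]
We have $\Delta y^{1+\beta}=-(y^2\partial_y^2-y\partial_y)y^{1+\beta}=(1-\beta^2)y^{1+\beta}$. Applying $d$ gives the same eigenvalue for $y^\beta dy$ (by continuity if $\beta=-1$). The forms $y^\nu dz$ and $y^\nu d\bar z$ are coclosed, and
\begin{equation}\label{e:curl}
\star d(y^\nu dz)=-i\nu\,y^\nu dz,\qquad\star d(y^\nu d\bar z)=i\nu\,y^\nu d\bar z.
\end{equation}
So $\Delta=(\star d)^2$ acts on them by $-\nu^2$. The condition $|l|\le n-1$ now gives the table.
\end{proof}

With trivial coefficients only $l=0$ occurs. The coclosed $1$-forms on $\M$ then come from the constituents $\pi_{1,\lambda}$, one from each, with model $y^{i\lambda}dz$. By \eqref{e:curl}, $S_1$ is the spectrum of $\star d$ on coclosed $1$-forms. This has two consequences. First, $\pi_{1,0}$ occurs exactly $b_1$ times. Second, $\eta_1$ is the eta invariant of the odd signature operator, so that by \cite{APS} (see also \cite{Y})
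\begin{equation}\label{e:APS}
2\,\CS(\M)\equiv3\eta_1\mod\Z.
\end{equation}

\subsection{Selberg trace formula}
Let $\kappa\ge2$, $g\in C_c^\infty(\R)$ and $\hat g(\lambda)=\int_\R g(u)e^{i\lambda u}du$. Let $\gamma_0$ denote the primitive element of which $\gamma$ is a positive power. The classical trace formula for $L^2(\Gamma\backslash G)$ reads
\begin{equation}\label{e:trace}
\sum_{\lambda\in S_\kappa}\hat g(\lambda)=\frac{\Vol(\M)}{\pi}\big(\kappa^2g(0)-g''(0)\big)
+\sum_{[\gamma]\ne[e]}\ell_{\gamma_0}\frac{g(\ell_\gamma)e^{-i\kappa\theta_\gamma}+g(-\ell_\gamma)e^{i\kappa\theta_\gamma}}{e^{\ell_\gamma}|1-q_\gamma|^2}.
\end{equation}
This is \cite[Corollary B.7]{LL} (see also \cite[\S2.2]{DM}) for the function $g(u)e^{-i\kappa\theta}+g(-u)e^{i\kappa\theta}$ of $a_{u+i\theta}$. The signs correspond to the character of $\pi_{\kappa,\lambda}$, which is $2\cos(\lambda\ell+\kappa\theta)/|e^{w/2}-e^{-w/2}|^2$ at $a_w$. The trivial representation does not contribute because $\kappa\ge2$.

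The number of classes with $\ell_\gamma\le R$ is $O(e^{2R})$. Together with the bound in Lemma \ref{l:dirac}, this shows that both sides of \eqref{e:trace} are continuous in the norm $\max_{r\le4}\sup_ue^{c|u|}|g^{(r)}(u)|$ for any $c>1$. By cutting off and mollifying, \eqref{e:trace} extends to every $g\in C^4(\R)$ for which this norm is finite for some $c>1$.

\section{Spectral zeta functions}

Complex powers are taken with the argument in $(-\pi,\pi]$. The \emph{regularized product} of a sequence of nonzero numbers $\mu$ is $\exp(-\zeta'(0))$, where $\zeta(s)$ is the continuation of $\sum\mu^{-s}$. It does not change if another argument is chosen for finitely many $\mu$.

\begin{proposition}\label{p:product}
For $\kappa\ge2$ and $a>1$, the regularized product $P_\kappa(a)$ of the numbers $(\lambda+ia)^2$, $\lambda\in S_\kappa$, exists and equals
\[
P_\kappa(a)=\pm\exp\Big(i\pi\eta_\kappa+\frac{\Vol(\M)}\pi\Big(\kappa^2a-\frac{a^3}3\Big)-2L_\kappa(a)\Big),
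\]
where
\[
L_\kappa(a)=\sum_{[\gamma]\ne[e]}\frac{\ell_{\gamma_0}}{\ell_\gamma}\,\frac{e^{-(a+1)\ell_\gamma-i\kappa\theta_\gamma}}{|1-q_\gamma|^2}.
\]
\end{proposition}

\begin{proof}
Put $\epsilon=1$ for $\lambda\ge0$ and $\epsilon=-1$ for $\lambda<0$. For $\re s>3$ define the following sums over $S_\kappa$:
\[
\xi(s)=\sum(a-i\lambda)^{-s},\qquad\zeta(s)=\sum\big(\epsilon(\lambda+ia)\big)^{-s},\qquad\eta(s)=\sum\epsilon\big(\epsilon(\lambda+ia)\big)^{-s}.
\]
The zeta function of the numbers $(\lambda+ia)^2$ is $\zeta(2s)$. Since $\arg(a-i\lambda)=\arg(\epsilon(\lambda+ia))-\epsilon\pi/2$,
\begin{equation}\label{e:cut}
\xi(s)=\cos(\pi s/2)\,\zeta(s)+i\sin(\pi s/2)\,\eta(s).
\end{equation}
It suffices to study $\xi$ and $\eta$ at $s=0$.

For $\re s>5$, apply \eqref{e:trace} to $g(u)=u^{s-1}e^{-au}/\Gamma(s)$ for $u>0$, and $g(u)=0$ for $u\le0$. Then $\hat g(\lambda)=(a-i\lambda)^{-s}$ and the volume term vanishes, so
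\[
\xi(s)=\frac1{\Gamma(s)}\sum_{[\gamma]\ne[e]}\ell_{\gamma_0}\ell_\gamma^{s-1}\frac{e^{-(a+1)\ell_\gamma-i\kappa\theta_\gamma}}{|1-q_\gamma|^2}.
\]
As $a>1$, this series converges for all $s$. Hence $\xi$ is entire and $\xi'(0)=L_\kappa(a)$.

Next apply \eqref{e:trace} to $g(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$ and to its derivative. As $t\to0$ we get, for some $c>0$,
\[
\sum e^{-t\lambda^2}=\frac{\Vol(\M)}{2\pi^{3/2}}\Big(\frac12t^{-3/2}+\kappa^2t^{-1/2}\Big)+O(e^{-c/t}),\qquad
\sum\lambda e^{-t\lambda^2}=O(e^{-c/t}).
\]
Take Mellin transforms. The function $H(s)=\sum_{\lambda\neq0}\epsilon|\lambda|^{-s}$ is entire, and $H(0)=\eta_\kappa$ by Lemma \ref{l:dirac}. The function $Z(s)=\sum_{\lambda\ne0}|\lambda|^{-s}$ is meromorphic, with simple poles at $1$ and $3$ of residues $\kappa^2\Vol(\M)/\pi^2$ and $\Vol(\M)/\pi^2$.

For $|\lambda|>2a$ we have, locally uniformly in $s$,
\[
\epsilon\big(\epsilon(\lambda+ia)\big)^{-s}=\sum_{r=0}^3\binom{-s}{r}(ia)^r\epsilon^{r+1}|\lambda|^{-s-r}+O\big(|s|\,|\lambda|^{-\re s-4}\big).
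\]
The sum of the remainders is holomorphic for $\re s>-1$ and vanishes at $0$. The finitely many $\lambda$ with $|\lambda|\le2a$ affect the value at $0$ only by an integer. Summation over $\lambda$ produces $H(s+r)$ for even $r$ and $Z(s+r)$ for odd $r$. Moreover $\binom{-s}r=(-1)^rs/r+O(s^2)$ for $r\ge1$. Therefore $\eta(s)$ is regular at $0$ and
\[
\eta(0)\equiv\eta_\kappa-i\,\frac{\Vol(\M)}{\pi^2}\Big(\kappa^2a-\frac{a^3}3\Big)\mod\Z.
\]
By \eqref{e:cut}, $\zeta$ is regular at $0$ as well, and $P_\kappa(a)=e^{-2\zeta'(0)}=\exp(-2\xi'(0)+i\pi\eta(0))$.
\end{proof}

\section{Determinant and Torsion}

\subsection{Cancellation of eigenvalues}
The operator $\Delta_p$ is of Laplace type. Its eigenvalues $\mu$ are discrete and have finite algebraic multiplicities, and $\zeta_p(s)=\sum_{\mu\ne0}\mu^{-s}$ converges absolutely for $\re s>3/2$. Since $\dim\M=3$, the heat expansion contains only the powers $t^{j-3/2}$, $j\geq0$. So $\zeta_p$ continues meromorphically and is regular at $s=0$ and at $s=1$. For these standard facts see \cite{Sh,Gi} and \cite[\S3]{Mu20}. Put $\det'\Delta_p=\exp(-\zeta_p'(0))$.

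\begin{proposition}\label{p:cancel}
We have
\[
\frac{(\det'\Delta_0)^3}{\det'\Delta_1}=(-4)^{-b_1}\,\frac{P_{n-1}(n)}{P_n(n-1)}.
\]
\end{proposition}

\begin{proof}
We read off the contribution of each constituent to $3\zeta_0(s)-\zeta_1(s)$ from Lemma \ref{l:spec}. By \eqref{e:dual}, $\beta=\pm1$ occurs only for $\pi_{1,0}$. There $\Delta_0$ is zero and $\Delta_1$ has eigenvalues $0,0,-4$, so each of the $b_1$ copies contributes $-(-4)^{-s}$.

For the other constituents with $\kappa\le n-1$, put $\mu=1-\beta^2$ and $v=\log\frac{\beta+1}{\beta-1}$. These $\mu$ are exactly the nonzero eigenvalues of $\Delta_0$, and $-(\beta\pm1)^2=\mu e^{\pm v}$. As $|\beta|\to\infty$, both $v$ and $\arg\mu$ tend to $0$. After changing finitely many arguments, we may thus assume that $(\mu e^{\pm v})^{-s}=\mu^{-s}e^{\mp sv}$. The contributions are then
\[
\begin{array}{ll}
\mu^{-s}(2-2\cosh sv)&\text{if }\kappa\le n-2,\\[2pt]
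\mu^{-s}(2-2\cosh sv)+\big((\lambda+in)^2\big)^{-s}\quad&\text{if }\kappa=n-1,\\[2pt]
-\big((\lambda+i(n-1))^2\big)^{-s}&\text{if }\kappa=n.
\end{array}
\]
From $v=2/\beta+O(\beta^{-3})$ we get $2-2\cosh sv=s^2(4\mu^{-1}+O(\mu^{-2}))$, locally uniformly in $s$. Hence
\[
\sum_\mu\mu^{-s}(2-2\cosh sv)=s^2\big(4\zeta_0(s+1)+\varphi(s)\big),
\]
where $\varphi$ is holomorphic for $\re s>-1/2$. Since $\zeta_0$ is regular at $1$, this function has derivative zero at $s=0$. The remaining terms give the stated formula.
\end{proof}

\subsection{Torsion of the zero modes}\label{ss:torsion}
Let $C^0\to C^1\to C^2\to C^3$ be a finite dimensional acyclic complex with bases $c^p$. Choose families $e^p\subset C^p$ which $d$ maps to bases of $dC^p$. The torsion is
\[
\T(C)=\prod_{p=0}^3\big[(de^{p-1},e^p)/c^p\big]^{(-1)^{p+1}},
\]
where $[\,\cdot/\cdot\,]$ is the determinant of the change of basis. Its square is multiplicative in direct sums. The de Rham complex of $E$ is acyclic by \cite[Chapter VII, Theorem 6.7]{BW}, and $\T(\M,\rho)$ is the torsion of the twisted cochain complex of a triangulation.

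For a complex of forms stable under $\star$, we always use bases \emph{compatible with the Hodge star}, meaning $c^{3-p}=\star c^p$. The torsion is the same for all such bases, since degrees $p$ and $3-p$ have opposite exponents. The generalized kernels of the $\Delta_p$ form such a complex. It is a direct summand of the de Rham complex, hence acyclic, and its torsion is $\T_0(\M,\rho)$.

The theorem of Cappell and Miller \cite[Theorem 10.1]{CM} states that, for an acyclic unimodular representation on a closed oriented Riemannian $3$-manifold,
\begin{equation}\label{e:CM}
\T(\M,\rho)^2=\pm\,\T_0(\M,\rho)^2\prod_{p=1}^3({\det}'\Delta_p)^{(-1)^{p+1}p}
=\pm\,\T_0(\M,\rho)^2\,\frac{(\det'\Delta_0)^3}{\det'\Delta_1}.
\end{equation}
In \cite{CM} the zero modes enter through the quotient of their torsions for $d$ and for $d^*$. This quotient is $\pm\T_0^2$ because $d^*=\pm\star d\,\star$. The second equality in \eqref{e:CM} holds because $\star\Delta_p=\Delta_{3-p}\star$.

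We need the finite dimensional version of \eqref{e:CM}. If $C$ is stable under $\star$ and $\Delta$ is invertible on $C$, then $C$ is acyclic and
\begin{equation}\label{e:finite}
\T(C)^2=(\det\Delta_0)^3/\det\Delta_1.
\end{equation}
Indeed, $C^1=dC^0\oplus\ker d^*$, and the operator $A=\star d$ on $\ker d^*$ satisfies $\det\Delta_1=\det\Delta_0\,(\det A)^2$. Let $e^1$ be a basis of $\ker d^*$, and take $c^1=(dc^0,e^1)$, $e^0=c^0$, $e^2=\star dc^0$. The definition then gives $\T(C)=\pm\det\Delta_0/\det A$.

\begin{proposition}\label{p:zero}
The complex of zero modes vanishes if $b_1=0$, and $\T_0(\M,\rho)^2=(-4)^{b_1}$.
\end{proposition}

\begin{proof}
We have seen that zero modes come only from the $b_1$ copies of $\pi_{1,0}$, so we may assume $b_1>0$. Consider the complexes $C(\pi_{1,\lambda})$ for all $\lambda\in\R$. By \eqref{e:frob} and \eqref{e:deriv}, they live on a fixed space, with a fixed $\star$ and with $d$ depending continuously on $\lambda$. Since $1\le n-2$, Lemma \ref{l:spec} and \eqref{e:finite} give, for $\lambda\ne0$,
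\[
\T(C(\pi_{1,\lambda}))^2=\frac{(1-\beta^2)^3}{(1-\beta^2)(\beta+1)^2(\beta-1)^2}=1.
\]
The complex $C(\pi_{1,0})$ is acyclic, being a direct summand of the de Rham complex. Torsion is continuous on acyclic complexes, so $\T(C(\pi_{1,0}))^2=1$ as well.

Now $C(\pi_{1,0})$ is the direct sum of the generalized eigenspaces of $\Delta$ for $0$ and for $-4$. The second is zero in degree $0$ and a line in degree $1$, so its squared torsion is $(-4)^{-1}$ by \eqref{e:finite}. The first therefore has squared torsion $-4$.
\end{proof}

\begin{remark}
In particular $\dim\ker\Delta_0=b_1$, whereas the value $1$ is quoted in \cite[\S1]{Mu20}. As a check, for $\rho_2$ the bundle $E$ is $T^*\M\otimes\C$ and $\Delta_0$ is the Hodge Laplacian plus $\pm2i\star d$. The real part of $\langle\Delta_0\omega,\omega\rangle$ shows that its kernel is the space of harmonic $1$-forms.
\end{remark}

\section{Proof of the main theorem}

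The assertions about the zero modes are Proposition \ref{p:zero}. Combining this proposition with \eqref{e:CM} and Proposition \ref{p:cancel}, the powers of $-4$ cancel and we obtain \eqref{e:idea}:
\[
\T(\M,\rho)^{-2}=\pm P_n(n-1)/P_{n-1}(n).
\]
Since $n\ge3$, Proposition \ref{p:product} applies to both factors. The coefficient of $\Vol(\M)/\pi$ in the quotient is
\[
\Big(n^2(n-1)-\frac{(n-1)^3}3\Big)-\Big((n-1)^2n-\frac{n^3}3\Big)=\frac{6n^2-6n+1}3.
\]
For the sums over geodesics we write $\gamma=\gamma_0^r$ and find
\[
L_{n-1}(n)-L_n(n-1)=\sum_{[\gamma]\ne[e]}\frac{\ell_{\gamma_0}}{\ell_\gamma}\,\frac{q_\gamma^n(\bar q_\gamma-1)}{|1-q_\gamma|^2}
=-\sum_{[\gamma_0]}\sum_{r=1}^\infty\sum_{k=n}^\infty\frac{q_{\gamma_0}^{kr}}r=\log F_n.
\]
Hence
\[
\T(\M,\rho)^{-2}=\pm\exp\Big(i\pi(\eta_n-\eta_{n-1})+\frac{6n^2-6n+1}{3\pi}\Vol(\M)\Big)F_n^2.
\]
Take the sixth power. By \eqref{e:APS},
\[
\exp\Big(\frac2\pi\Vol(\M)\Big)=\exp\Big(\frac2\pi\mathbb V(\M)\Big)\exp(-6\pi i\eta_1).
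\]
Substituting this gives \eqref{e:main}, and Theorem \ref{t:main} is proved. \qed

\end{document}
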